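\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\s}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\title{Convergence of the Gaussian Cross-Entropy Method\\ and its Critical Smoothing Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the cross-entropy method with Gaussian sampling, a full covariance matrix and a large but fixed sample size, we determine how slowly the covariance matrix must be updated for the method to find the minimum. For smoothing parameters $c_t\sim\kappa/t$ there is an explicit critical value $\kappa_*\in(2,\pi]$, which depends only on the elite fraction. Below it the method converges almost surely, from every initial value, on a class of non-smooth functions whose sublevel sets need not be convex. Above it the method stalls with positive probability on a function in this class. We also show that with a small constant smoothing parameter it minimizes every Lipschitz star-convex or quasar-convex function in time polynomial in the dimension and the number of digits of accuracy. The proofs rest on a Foster--Lyapunov inequality on the cone of positive definite matrices.
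\end{abstract}

\section{Introduction}
The cross-entropy method of Rubinstein \cite{Rub} is a standard tool for minimizing a function without derivatives. It is used in operations research \cite{dB,KPR} and for planning in model-based reinforcement learning \cite{Chua}. On $\R^d$ it draws a Gaussian sample, keeps the best points (the elite), and moves the mean and covariance matrix of the Gaussian law towards those of the elite.

Its best known defect is premature convergence. On a slope the elite is less spread out than the sample, so the variance may die out before the minimum is reached \cite{GMR}. The remedy proposed in \cite{KPR} keeps a constant smoothing parameter for the mean and uses one of order $1/t$ for the spread. This raises the basic question about the method: for which smoothing parameters, and on which functions, does it find the minimum?

For discrete problems this question is studied in \cite{Mar,CJK,WK}. On continuous spaces, \cite{HFM} proves global convergence of a modified algorithm with importance weights and growing samples. The paper \cite{HHC} relates the method with growing samples to the limit sets of a differential equation. We know of no theorem showing that the unmodified Gaussian method with a fixed sample size converges to a minimizer, and of no polynomial complexity bound for it.

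More is known about evolution strategies, whose covariance update is centred at the old mean and behaves differently on slopes. Linear convergence is proved in \cite{AAGM} when the condition number of the covariance matrix is kept bounded, in \cite{G24} for CMA-ES on ellipsoidal functions, and in \cite{G26} to local minima. Information-geometric optimization on convex quadratics is treated in \cite{KA}, where convergence of the mean requires an assumption on the conditioning of the covariance matrices.

In this paper we answer the question for smoothing parameters $c_t\sim\kappa/t$, apart from one critical value of $\kappa$. The result resembles Hajek's theorem \cite{Haj} on cooling schedules for simulated annealing. The objective needs neither derivatives nor convex sublevel sets. Apart from Lipschitz continuity and a growth condition, it only has to increase at a definite rate along rays from a minimizer. For constant smoothing we obtain a polynomial bound on the running time. Lee and Valiant \cite{LV} gave a polynomial algorithm for star-convex functions, even without continuity, using a purpose-built cutting plane method and function values. The cross-entropy method uses only comparisons.

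Our starting point is that the covariance matrix follows a recursion of the same form as the multivariate COGARCH volatility: a linear decay plus a jump $\Sigma^{1/2}Z\Sigma^{1/2}$. Stelzer and Vestweber \cite{SV} prove drift conditions for that process by staying in the cone and testing with powers of the functionals $\tr(\eta\,\cdot)$. We use this idea for the inverse of the covariance matrix, because the danger here is collapse. We combine it with the determinant, as in the analysis of quasi-Newton methods \cite{BN}, and with the Mahalanobis distance to the minimizer, as in the ellipsoid method and the online Newton step \cite{HAK}.

The new difficulty is that the law of $Z$ depends on the state through the ranking. We control it by dilating about the minimizer, an idea that \cite{LV} applies to a Gaussian average of the logarithm of the objective. Without convexity a small determinant does not imply progress, since a single axis may collapse. In \cite{LV} thin axes are locked by design. Our trace term shows that elite selection leaves them almost unchanged by itself.

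Section 2 introduces the notation and the objective functions, and Section 3 the algorithm. Section 4 states the convergence theorem and the complexity bound. Section 5 shows that the critical value is sharp. All longer proofs are in Section 6.

\section{Preliminaries}
\subsection{Notation}
We write $\s_d^+$ and $\s_d^{++}$ for the positive semi-definite and positive definite $d\times d$ matrices, $\preceq$ for the associated order, and $\lambda_{\min},\lambda_{\max}$ for the extreme eigenvalues. The Euclidean norm is $|\cdot|$, and $|x|_\eta=(x^\top\eta x)^{1/2}$ for $\eta\in\s_d^+$. The standard normal density and distribution function are $\varphi$ and $\Phi$.

\subsection{Quasar-convex functions}
\begin{definition}
Let $0\ne\eta\in\s_d^+$ and $\gamma\in(0,1]$. A function $f:\R^d\to[0,\infty)$ belongs to $\Q(\eta,\gamma)$, with centre $x^*$, if for all $x,x'\in\R^d$ and $s\in[0,1]$
\begin{equation}\label{class}
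|f(x)-f(x')|\le|x-x'|_\eta,\qquad f(x^*+s(x-x^*))\le s^\gamma f(x).
\end{equation}
For $\Lambda\ge1$ it belongs to $\Q(\eta,\gamma,\Lambda)$ if in addition $f(x)\ge|x-x^*|_\eta/\Lambda$ for all $x$.
\end{definition}
In particular $f(x^*)=0$. The second condition in \eqref{class} is star-convexity for $\gamma=1$, and the integrated form of quasar-convexity \cite{HSS} in general. The algorithm only ranks points, so our results also hold for every strictly increasing transformation of $f$.

\begin{example}
(i) If $h$ is Lipschitz and convex and has a minimizer, then $h-\min h\in\Q(\eta,1)$ for some $\eta$.

(ii) If $h$ is convex, has a minimizer and has an $L$-Lipschitz gradient, then $(h-\min h)^{1/2}\in\Q(\frac L2I,\frac12)$. If $h$ is also $\ell$-strongly convex, one may take $\Lambda=(L/\ell)^{1/2}$.

(iii) For every positive Lipschitz function $\psi$ on the unit sphere, $|x|\psi(x/|x|)$ belongs to some $\Q(\eta,1,\Lambda)$. It may have any number of narrow valleys, and its sublevel sets are in general not convex.
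\end{example}

\section{The cross-entropy method}
Throughout, $n$ is the sample size, $\mu\ge8$ is the size of the elite, and $\omega=n/\mu\ge2$.

\begin{definition}[Cross-entropy method]
Let $a\in(0,1]$, $c_t\in(0,1)$, $m_0\in\R^d$ and $\Sigma_0\in\s_d^{++}$. In iteration $t=0,1,\dots$ draw $X_1,\dots,X_n$ independently from $N(m_t,\Sigma_t)$. Let $\mathcal E$ be the set of indices of the $\mu$ smallest values $f(X_i)$, with ties broken uniformly at random. With $\bar X=\mu^{-1}\sum_{i\in\mathcal E}X_i$ put
\begin{align*}
m_{t+1}&=(1-a)m_t+a\bar X,\\
\Sigma_{t+1}&=(1-c_t)\Sigma_t+\frac{c_t}{\mu}\sum_{i\in\mathcal E}(X_i-\bar X)(X_i-\bar X)^\top .
\end{align*}
\end{definition}
There is no variance floor, projection or restart. We denote by $\F_t$ the history before iteration $t$. Writing $X_i=m_t+\Sigma_t^{1/2}z_i$ and
\[
y=\frac1\mu\sum_{i\in\mathcal E}z_i,\qquad Z=\frac1\mu\sum_{i\in\mathcal E}z_iz_i^\top-yy^\top\in\s_d^+,
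\]
we obtain
\begin{equation}\label{rec}
m_{t+1}=m_t+a\Sigma_t^{1/2}y,\qquad \Sigma_{t+1}=(1-c_t)\Sigma_t+c_t\Sigma_t^{1/2}Z\Sigma_t^{1/2}.
\end{equation}

\begin{prop}[Invariance]\label{inv}
Let $f\in\Q(\eta,\gamma)$ and $\eta=L^\top L$ with $L:\R^d\to\R^k$ onto. Then $f(x)=f_0(L(x-x^*))$ for some $f_0\in\Q(I_k,\gamma)$ with centre $0$, and $(L(m_t-x^*),L\Sigma_tL^\top)$ is the cross-entropy method for $f_0$. The constant $\Lambda$ is preserved.
\end{prop}
\begin{proof}
By \eqref{class}, $f$ is constant on translates of $\ker L$. Affine maps preserve Gaussian laws and commute with taking empirical means and covariances.
\end{proof}

\section{Convergence of the cross-entropy method}\label{sec:main}
Let $q=\Phi^{-1}(1/\omega)$, and let $v_*$ be the variance of a standard normal variable conditioned to be at most $q$. The critical value is
\begin{equation}
\kappa_*=\frac2{1-v_*}=\frac{2}{\omega\varphi(q)\,(\omega\varphi(q)+q)}.
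\end{equation}
It equals $\pi$ for $\omega=2$, is about $2.41$ for $\omega=10$, and tends to $2$ as $\omega\to\infty$.

\begin{theorem}[Almost sure convergence]\label{thA}
Let $0<\kappa<\kappa_*$. There is a constant $K$, depending only on $\omega,a,\kappa$, with the following property. Suppose that $f\in\Q(\eta,\gamma,\Lambda)$ and
\begin{equation}\label{condA}
\lim_{t\to\infty}\Big(\frac1{c_{t+1}}-\frac1{c_t}\Big)=\frac1\kappa,\qquad
\frac{\sqrt\mu}{\log\mu}\ge\frac{Kd\log(2\Lambda)}\gamma .
\end{equation}
Then for every initial value, almost surely,
\[
|m_t-x^*|_\eta^2+\tr(\eta\Sigma_t)=O(t^{-\theta}),\qquad\text{where }\theta=\frac{\gamma}{Kd\sqrt\mu\log(2\Lambda)} .
\]
In particular $f(m_t)\to0$ almost surely.
\end{theorem}

\begin{remark}
(i) The first condition in \eqref{condA} implies $tc_t\to\kappa$. It holds for $c_t=\kappa/(t+t_0)$. It also holds for the dynamic schedule $c_t=\beta-\beta(1-\frac1{t+1})^\ell$ of \cite{KPR}, with $\kappa=\beta\ell$.

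(ii) By Theorem \ref{thB} below, the statement is false for every $\kappa>\kappa_*$. We do not decide the case $\kappa=\kappa_*$.
\end{remark}

The rate in Theorem \ref{thA} is slow. If the initial law is wide enough, constant smoothing gives a much better bound for any prescribed accuracy, and no lower bound on $f$ is needed.

\begin{theorem}[Polynomial complexity]\label{thC}
There is a constant $K$, depending only on $\omega$ and $a$, with the following property. Let $f\in\Q(\eta,\gamma)$, $\eps>0$ and
\[
N=|m_0-x^*|^2_{\Sigma_0^{-1}}+d\log\Big(1+\frac{\tr(\eta\Sigma_0)}{\eps^2}\Big)+3d\log\mu .
\]
Suppose that
\begin{equation}\label{condC}
\frac{\sqrt\mu}{\log\mu}\ge\frac{KN^2}\gamma\qquad\text{and}\qquad c_t=\mu^{-3}\ \text{ for all }t.
\end{equation}
Then with probability at least $1-e^{-N}$ a point with $f\le\eps$ is sampled in the first $\mu^4$ iterations.
\end{theorem}

\begin{remark}
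Suppose that $|m_0-x^*|^2_{\Sigma_0^{-1}}\le d$, and put $L=\log(2+\tr(\eta\Sigma_0)/\eps^2)$. Then \eqref{condC} holds with $\mu$ of order $d^4L^4\gamma^{-2}$, up to factors logarithmic in $dL/\gamma$. The number $\omega\mu^5$ of sampled points is therefore polynomial in $d$, $1/\gamma$ and $L$. The accuracy and the Lipschitz constant enter only through logarithms. The exponents are large, and we have not tried to optimize them. Neither theorem makes a claim about the small elites common in practice.
\end{remark}

\section{Premature convergence of the cross-entropy method}\label{sec:prem}
The converse follows the mechanism found in \cite{GMR} for infinite samples without smoothing. It already appears for $f(x)=|x_1|$, which lies in $\Q(e_1e_1^\top,1,1)$ in every dimension.

\begin{theorem}[Sharpness]\label{thB}
Let $f(x)=|x_1|$, fix $\omega$, and suppose that $\liminf_{t\to\infty}tc_t>\kappa_*$. Then for all sufficiently large $\mu$ and every initial value, the following event has positive probability: $f(m_t)$ converges to a positive limit, and the values of $f$ at all sampled points are bounded away from zero. If $c_t$ is constant, this event has probability one.
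\end{theorem}

So constant smoothing can reach any prescribed accuracy with high probability, as in Theorem \ref{thC}, but it does not give convergence as $t\to\infty$.

\section{Proofs}
\subsection{Auxiliary results}
We use three known facts.
\begin{itemize}
\item[(A)] Let $Y_t,\xi_t\ge0$ be finite and adapted. Suppose that almost surely $\sum\xi_t<\infty$ and $\E[Y_{t+1}|\F_t]\le Y_t+\xi_t$ for all but finitely many $t$. Then $(Y_t)$ is almost surely bounded. This is the theorem of \cite{RS}, applied conditionally from each fixed time on to the process stopped when the inequality first fails.
\item[(B)] Let $T$ be a square integrable function of independent variables, and let $T^{(i)}$ be its value after the $i$-th variable is resampled. Then $\Var T\le\frac12\sum_i\E(T-T^{(i)})^2$ (Efron--Stein, see \cite[Theorem 3.1]{BLM}).
\item[(C)] A log-concave density on $\R$ with variance $\sigma^2$ is bounded by $1/\sigma$ \cite[Lemma 5.5]{LoV}.
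\end{itemize}

The critical value comes from the following extremal property of truncation.

\begin{lemma}\label{disp}
Let $h:\R\to[0,\omega]$ be non-increasing with $\int h\varphi=1$. Then the density $h\varphi$ has variance at least $v_*$. In particular $\kappa_*\le\pi$.
\end{lemma}
\begin{proof}
The distribution function $P$ of $h\varphi$ is positive and satisfies $h\Phi\le P\le\omega\Phi$. The non-decreasing map $T=\Phi^{-1}(P/\omega)$ carries $h\varphi$ to the normal law conditioned on $(-\infty,q]$, and $T(x)\le x$. Since $\varphi/\Phi$ is decreasing, for almost every $x$
\[
T'(x)=\frac{h(x)\varphi(x)}{\omega\varphi(T(x))}\le\frac{(\varphi/\Phi)(x)}{(\varphi/\Phi)(T(x))}\le1 .
\]
So $T$ is $1$-Lipschitz and does not increase the variance. The choice $h=2\cdot\1_{(-\infty,0]}$ gives $v_*\le1-2/\pi$.
\end{proof}

\subsection{Elite selection}\label{sec:sel}
In this and the next subsection $f\in\Q(I,\gamma)$ has centre $0$. We consider one iteration, leading from $(m,\Sigma)$ to $(m',\Sigma')$ with smoothing parameter $c$. Constants $C$ may change from line to line and depend only on $\omega$ and $a$. Put
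\[
u=\Sigma^{-1/2}m,\qquad D=|u|^2,\qquad U=3+|u|+\sqrt d,\qquad J=Z-I,\qquad v=\frac{\log\mu}\mu ,
\]
and let $\hat u$ be a unit vector with $u=|u|\hat u$. Let $z$ be standard normal, $X=\Sigma^{1/2}(u+z)$ and $F(x)=\p(f(X)\le x)$.

Define $W(z)=\omega\,\p(1\in\mathcal E\mid z_1=z)$. It is a non-increasing function of $f(X)$ with $0\le W\le\omega$ and $\E W=1$. By exchangeability,
\begin{equation}\label{W}
\E\,\frac1\mu\sum_{i\in\mathcal E}\psi(z_i)=\E\,W(z)\psi(z).
\end{equation}
For a unit vector $e$ we set
\[
b=\E Wz,\quad M=\E W(zz^\top-I),\quad G=-\tr M-u\cdot b,\quad \Delta(e)=(e\cdot b)^2-e^\top Me .
\]
Thus $1-\Delta(e)$ is the variance of $e\cdot z$ under the weight $W$.

\begin{lemma}\label{mom}
For every unit vector $e$,
\[
|e\cdot b|\le C,\quad|\tr M|\le C\sqrt d,\quad\E|y|^2+\E|Je|^2\le Cd,\quad\Var(e\cdot y)\le Cv,
\]
and $-\E\,e^\top Je\le\Delta(e)+Cv$.
\end{lemma}
\begin{proof}
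The first three bounds follow from \eqref{W}, $W\le\omega$, and the inequalities of Jensen and Cauchy--Schwarz. For the third we also use $|Ze|^2\le\tr Z\cdot e^\top Ze$ and $Z\preceq\mu^{-1}\sum_{\mathcal E}z_iz_i^\top$.

Break ties by independent labels attached to the $z_i$. Resampling one point and its label exchanges at most one member of the elite. So $e\cdot y$ changes by at most $2/\mu$ times the largest modulus of $n+1$ standard normal variables, and (B) gives $\Var(e\cdot y)\le Cn\mu^{-2}\log n\le Cv$. Finally, $\E y=b$ and $\E J=M-\E yy^\top$.
\end{proof}

\begin{lemma}\label{dil}
Let $\eps>0$ and $R=(2\omega\tr\Sigma)^{1/2}$.
\begin{itemize}
\item[(i)] We have $G\ge0$. If $F(\eps)\le\frac1{2\omega}$, then $G\ge\dfrac{\gamma}{8\sqrt\mu\,\log(1+2R/\eps)}$.
\item[(ii)] We have $|u|(\hat u\cdot b)^2\le C(G+\sqrt d)$ and $|u|\Delta(\hat u)\le C(G\log U+\sqrt d)$.
\item[(iii)] For every unit vector $e$,
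$\ \Delta(e)\le C\big(G|\Sigma^{1/2}e|/(\gamma\eps)\big)^{1/2}+CF(\eps)^{1/2}$.
\item[(iv)] For every $\delta>0$ there is $D_\delta$, independent of the state, such that $D\ge D_\delta$ implies $\Delta(\hat u)\le2/\kappa_*+\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Dilation.} The map $X\mapsto sX$ corresponds to $z\mapsto z_s=s(z+u)-u$. By \eqref{class}, $W(z_s)\ge W(z)$ for $0<s\le1$. Let $\psi$ be a $C^1$ function which, together with its gradient, grows at most exponentially. Take $z_s$ as the variable of integration in $\E W(z_s)\psi(z)$ and differentiate at $s=1$. This gives
\begin{align*}
\nu(\psi)&:=\lim_{s\uparrow1}\frac{\E[(W(z_s)-W(z))\psi(z)]}{1-s}\\
&\phantom{:}=\E\,W\big[(d-|z|^2-u\cdot z)\psi+(z+u)\cdot\nabla\psi\big].
\end{align*}
Hence $\nu$ is linear, $\nu(\psi)\ge0$ for $\psi\ge0$, and $\nu(1)=G$.

Since $f(X)\le xs^{-\gamma}$ implies $f(sX)\le x$, the difference $F(xs^{-\gamma})-F(x)$ is at most the total variation distance between $sX$ and $X$. This distance is $O(1-s)$ as $s\uparrow1$. Therefore $H(x)=F(e^x)$ is Lipschitz on $\R$, and ties at positive values have probability zero. On $\{f(X)>0\}$ we thus have
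\[
W=\bar w(\log f(X)),\qquad \bar w=w\circ H,\qquad w(p)=\omega\,\p(\mathrm{Bin}(n-1,p)\le\mu-1).
\]
On this set $W(z_s)\ge\bar w(\log f(X)+\gamma\log s)$. Fatou's lemma yields
\begin{equation}\label{fatou}
G\ge\gamma\,\E\big[|\bar w'(\log f(X))|\,\1_{\{f(X)>0\}}\big]=\gamma\int_\R|w'(H(x))|\,H'(x)^2\,dx .
\end{equation}

(i) Put $\alpha=\frac1{2\omega}$, $\eps_1=\max\{\eps,f(m)-R\}$ and $\eps_2=\eps_1+2R$. Markov's inequality gives $\p(|X-m|\ge R)\le\alpha$. As $f$ is $1$-Lipschitz, $F(\eps_1)\le\alpha$ and $F(\eps_2)\ge1-\alpha\ge3\alpha$. By \eqref{fatou} and the Cauchy--Schwarz inequality on $[\log\eps_1,\log\eps_2]$,
\[
G\log(1+2R/\eps)\ge\gamma\Big(\int_\alpha^{3\alpha}|w'(p)|^{1/2}dp\Big)^2 .
\]
The function $|w'|/\omega$ is the $\mathrm{Beta}(\mu,n-\mu)$ density. Its mean is $2\alpha$, and its variance lies between $\frac1{4\omega n}$ and $\frac1{\omega n}$. By Chebyshev's inequality it gives mass at least $1-4/\mu\ge\frac12$ to $[\alpha,3\alpha]$. By (C) it is bounded by $2\sqrt{\omega n}$. So the squared integral is at least $\omega/(8\sqrt{\omega n})=1/(8\sqrt\mu)$.

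(ii) The first bound follows from $|u\cdot b|\le G+C\sqrt d$ and $|\hat u\cdot b|\le C$. Let $\zeta=\hat u\cdot z$. The formula for $\nu$ gives
\[
-|u|\,\hat u^\top M\hat u=\nu(\zeta)-\E W\zeta(d+1-|z|^2)\le\nu(\zeta)+C\sqrt d
\]
and $\nu(e^\zeta)\le CU$. Since $\zeta\le\log U+e^\zeta/U$, positivity of $\nu$ gives $\nu(\zeta)\le G\log U+C$.

(iii) The function $W_\eps=\bar w(\log\max\{f(X),\eps\})$ is Lipschitz in $z$. By \eqref{fatou},
\[
\E|\partial_eW_\eps|\le G|\Sigma^{1/2}e|/(\gamma\eps).
\]
Let $h:\R\to[0,\omega]$ be Lipschitz, and let $\zeta_1,\zeta_2$ be independent standard normal variables. Then
\[
2\Var h(\zeta_1)\le\omega\,\E|h(\zeta_1)-h(\zeta_2)|\le2\omega\int|h'|\,\Phi(1-\Phi)\le C\,\E|h'(\zeta_1)| .
\]
Apply this along the lines parallel to $e$. For $\psi(x)=x$ and $\psi(x)=x^2-1$, which are centred, the Cauchy--Schwarz inequality gives $|\E W_\eps\psi(e\cdot z)|^2\le C\,\E|\partial_eW_\eps|$. Moreover $|W-W_\eps|\le\omega\1_{\{f(X)\le\eps\}}$, so replacing $W_\eps$ by $W$ costs at most $CF(\eps)^{1/2}$. This bounds $|e\cdot b|$ and $|e^\top Me|$. It remains to use $(e\cdot b)^2\le C|e\cdot b|$.

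(iv) Otherwise there are states with $|u_j|\to\infty$ and $1-\Delta(\hat u_j)<v_*-\delta$. Let $h_j(x)=\E[W_j\mid\hat u_j\cdot z=x]$. Along a subsequence, $h_j$ converges weakly-$*$ in $L^\infty(\R)$ to some $h$ with $0\le h\le\omega$. Then $h\varphi$ is a probability density with variance at most $v_*-\delta$. For $0\le\psi\in C_c^1(\R)$,
\[
0\le\nu_j\big(\psi(\hat u_j\cdot z)\big)=|u_j|\int h_j\,(\psi\varphi)'+O(1).
\]
Hence $\int h\,(\psi\varphi)'\ge0$ for all such $\psi$, so $h$ has a non-increasing version. This contradicts Lemma \ref{disp}.
\end{proof}

\subsection{The Foster--Lyapunov inequality}
Let $\rho=c/a$ and $r\in(0,\infty]$. Our test functions are
\[
V^\circ=\det\Sigma\,\exp\Big(\frac\rho2\tr(mm^\top\Sigma^{-1})\Big),\qquad
V=V^\circ\,\big(r^{-2}+\tr\Sigma^{-1}\big)^d .
\]
In terms of the eigenvalues $\lambda_i$ of $\Sigma$,
\begin{equation}\label{prod}
V=e^{\rho D/2}\prod_{i=1}^d\lambda_i\big(r^{-2}+\tr\Sigma^{-1}\big),
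\end{equation}
and every factor is at least $1$. To allow for decreasing smoothing parameters, fix $\vartheta\in\{0,\frac14\}$. Let $V^\circ_+$ and $V_+$ be the test functions at $(m',\Sigma')$ with $\rho$ replaced by $(1-\vartheta c)\rho$. The size of one step is measured by
\[
\vs=cU(\log U+\sqrt d).
\]

\begin{prop}\label{drift}
There is $C_0\ge1$, depending only on $\omega$ and $a$, such that the following holds whenever $\vs\le1/C_0$. Put
\[
\Gamma=\frac G2+\frac\vartheta2\rho D-C_0(v+\vs)(\rho D+d).
\]
Then for every $\eps>0$ and every event $A$,
\begin{align}
\E V^\circ_+&\le(1-c\Gamma)V^\circ,\label{d1}\\
\E[V_+\1_{A^c}]&\le\Big(1-\frac{\p(A)}2-c\Gamma+cC_0dF(\eps)^{1/2}
+cC_0\frac{d^{5/2}\min\{r,\lambda_{\min}^{1/2}\}}{\gamma\eps}\Big)V.\label{d2}
\end{align}
\end{prop}
\begin{proof}
We have $c\le\frac13$. Each of $c|u|\log U$, $c|u|\sqrt d$, $cd$ and $c\rho D$ is at most $C\vs$. Let $B=I+cJ\succeq\frac23I$. By \eqref{rec}, $\Sigma'=\Sigma^{1/2}B\Sigma^{1/2}$, and the new value of $D$ is $D'=(u+ay)^\top B^{-1}(u+ay)$. Thus
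\begin{equation}\label{Dexact}
D'-D=2a\,u\cdot y+u^\top(B^{-1}-I)u+2a\,u^\top(B^{-1}-I)y+a^2y^\top B^{-1}y .
\end{equation}
Since $B^{-1}-I=-cB^{-1}J\preceq-cJ+\frac32c^2J^2$, the third term is at most $3ac|Ju||y|$, and
\begin{equation}\label{Dup}
D'-D\le2a\,u\cdot y-c\,u^\top Ju+6c^2|Ju|^2+2a^2|y|^2 .
\end{equation}
Let $P=\Sigma^{-1}/(r^{-2}+\tr\Sigma^{-1})$, so that $\tr P\le1$. By $\log(1+x)\le x$ we have $V_+^\circ\le e^{Y_0}V^\circ$ and $V_+\le e^{Y_0+Y_1}V$, where
\[
Y_0=(1-\vartheta c)\frac\rho2(D'-D)-\frac\vartheta2c\rho D+c\tr J,\qquad Y_1=d\tr\big(P(B^{-1}-I)\big).
\]

\emph{First moments.} We have $\E\tr J=\tr M-\E|y|^2$. The last term of \eqref{Dup} contributes at most $ca|y|^2$ to $Y_0$, so it is absorbed because $a\le1$. Lemmas \ref{mom} and \ref{dil}(ii) give
\begin{align}
\frac{\E Y_0}c&\le-G-\frac\vartheta2\rho D+Cc|u|+C\rho|u|(G\log U+\sqrt d)+C(v+cd)\rho D\notag\\
&\le-(1-C\vs)G-\frac\vartheta2\rho D+C(v+\vs)(\rho D+d).\label{Y0}
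\end{align}
The eigenvalues $p_i=\lambda_i^{-1}/(r^{-2}+\tr\Sigma^{-1})$ of $P$ satisfy, by Cauchy--Schwarz,
\[
\sum_ip_i\lambda_i^{1/2}\le\sqrt d\,(r^{-2}+\tr\Sigma^{-1})^{-1/2}\le\sqrt d\,\min\{r,\lambda_{\min}^{1/2}\}.
\]
We apply Lemmas \ref{mom} and \ref{dil}(iii) to orthonormal eigenvectors $e_i$ of $\Sigma$ and use the arithmetic-geometric mean inequality. This gives
\begin{align}
\frac{\E Y_1}c&\le d\sum_ip_i\big(\Delta(e_i)+Cv+Ccd\big)\notag\\
&\le\frac G8+C\frac{d^{5/2}\min\{r,\lambda_{\min}^{1/2}\}}{\gamma\eps}+Cd\big(F(\eps)^{1/2}+v+\vs\big).\label{Y1}
\end{align}

\emph{Higher moments.} Let $Y$ be $Y_0$ or $Y_0+Y_1$, and put
\[
\xi=1+\frac1\mu\sum_{i\in\mathcal E}z_i^\top\big(\hat u\hat u^\top+d^{-1}I+P\big)z_i .
\]
The matrix in brackets has trace at most $3$. So Jensen's inequality and \eqref{W} give $\E e^{\xi/8}\le2\omega e^{1/8}$.

The matrix absolute value of $B^{-1}-I$ is dominated both by $I$ and by $2c(I+Z)$. Hence $|u^\top(B^{-1}-I)u|\le2cD\xi$ and $2|u^\top(B^{-1}-I)y|\le2cD\xi+|y|^2$. Also $|y|^2\le d\xi$, $|\tr J|\le d\xi$, $|Y_1|\le2cd\xi$ and $|u\cdot y|\le|u|\xi$. With \eqref{Dexact} we obtain
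\[
|Y-(1-\vartheta c)c\,u\cdot y|\le Cc(\rho D+d)\xi,\qquad|Y|\le Cc(|u|+\rho D+d)\xi\le C\vs\xi .
\]
Lemmas \ref{mom} and \ref{dil}(ii) give $\E(u\cdot y)^2\le C|u|(G+\sqrt d)+CvD$. For $C_0$ large it follows that
\begin{align*}
\E Y^2&\le2c^2\,\E(u\cdot y)^2+Cc^2(\rho D+d)^2\le Cc\big(\vs G+(v+\vs)(\rho D+d)\big),\\
\E|Y|^3e^{|Y|}&\le C\vs c^2(|u|+\rho D+d)^2\le Cc\vs(\rho D+d).
\end{align*}
Finally, $e^Y\ge\frac12-\frac12Y^2$ and Taylor's formula give
\[
e^Y\1_{A^c}\le1-\tfrac12\1_A+Y+Y^2+|Y|^3e^{|Y|}.
\]
Take expectations, with $A=\emptyset$ for \eqref{d1}, and insert \eqref{Y0} and \eqref{Y1}.
\end{proof}

\subsection{Proofs of Section \ref{sec:main}}
\subsubsection{Proof of Theorem \ref{thA}}
By Proposition \ref{inv} we may assume $\eta=I$ and $x^*=0$. This can only lower the dimension. An index $t$ refers to the state at time $t$, and $\chi_t=\lambda_{\max}(\Sigma_t)/\lambda_{\min}(\Sigma_t)$. Constants $C'$ may depend on all parameters, but not on $t$ or the state.

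\paragraph{An a priori bound.}
This is where the exact value of $\kappa_*$ enters. Since $G\ge0$, we have $u\cdot b\le C\sqrt d$. We insert Lemmas \ref{mom} and \ref{dil}(iv) into \eqref{Dup}, and use $J\succeq-I$ when $D<D_\delta$. For every $\delta>0$ and all large $t$,
\[
\E[D_{t+1}|\F_t]\le\Big(1+c_t\Big(\frac2{\kappa_*}+\delta+Cv+Cc_td\Big)\Big)D_t+C' .
\]
By \eqref{condA}, $v\le1/K$. We choose $K$ large, then $\delta$ small, and then $p\in(1,2)$ such that $\kappa(2/\kappa_*+\delta+Cv)<p$. As $tc_t\to\kappa$, the factor in front of $D_t$ is eventually at most $(1+1/t)^p$. Applying (A) to $D_t/t^p$ gives, almost surely,
\begin{equation}\label{apriori}
D_t=O(t^p),\qquad\text{and hence}\qquad\vs_t\to0 .
\end{equation}

\paragraph{A uniform lower bound on $G$.}
Let $\sigma^2=|m|^2+\tr\Sigma$. In an eigenbasis of $\Sigma$, for $\tau>0$,
\[
\E e^{-\tau|X|^2}=\prod_i\frac{e^{-\tau m_i^2/(1+2\tau\lambda_i)}}{(1+2\tau\lambda_i)^{1/2}}
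\le\prod_i\big(1+2\tau(\lambda_i+m_i^2)\big)^{-1/2}\le(1+2\tau\sigma^2)^{-1/2}.
\]
For $\beta>0$ take $\tau=1/(2\beta^2\sigma^2)$. Markov's inequality gives
\begin{equation}\label{ball}
F(\beta\sigma/\Lambda)\le\p(|X|\le\beta\sigma)\le2\beta .
\end{equation}
Lemma \ref{dil}(i) with $\eps=\sigma/(4\omega\Lambda)$ now shows that, in every state,
\[
G\ge g:=\frac{\gamma}{C_1\sqrt\mu\log(2\Lambda)},
\]
where $C_1$ depends only on $\omega$. By \eqref{condA}, $dv\le C_1g/K$. So for large $K$ we have $C_0v\le\frac1{32}$ and $C_0dv\le\frac g{32}$.

\paragraph{The covariance matrix.}
Take $r=\infty$, $\rho_t=c_t/a$ and $\vartheta=\frac14$. Since $1/\kappa>1/\pi>\frac14$, \eqref{condA} gives $\rho_{t+1}\le(1-c_t/4)\rho_t$ for large $t$. Thus $V^\circ_{t+1}$ and $V_{t+1}$ are at most the variables $V^\circ_+$ and $V_+$ of Proposition \ref{drift}. By \eqref{apriori}, almost surely $\vs_t\le v$ for large $t$, and then
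\[
\Gamma_t\ge\tfrac38g+\tfrac1{16}\rho_tD_t .
\]
By \eqref{d1} and (A), the sequence $V^\circ_t\exp(\frac g4\sum_{i<t}c_i)$ is bounded. Hence
\begin{equation}\label{det}
\det\Sigma_t\le t^{-\kappa g/4+o(1)}\quad\text{almost surely}.
\end{equation}

Next use \eqref{d2} with $A=\emptyset$ and $\eps=\beta\sigma/\Lambda$, where $\beta$ is fixed so that $C_0d\sqrt{2\beta}\le g/8$. By \eqref{ball} and $\lambda_{\min}^{1/2}/\sigma\le\chi^{-1/2}$, for large $t$
\[
\E[V_{t+1}|\F_t]\le\Big(1-c_t\Big(\frac g4+\frac{\rho_tD_t}{16}-C'\chi_t^{-1/2}\Big)\Big)V_t .
\]
The inner bracket is bounded below. It is at least $g/8$ unless both $\chi_t$ and $\rho_tD_t$ are below a fixed constant. By \eqref{prod}, $\chi\le V\le e^{\rho D/2}(d\chi)^d$. So for all large $t$ we have the drift condition
\[
\E[V_{t+1}|\F_t]\le(1-c_tg/8)V_t+C'c_t .
\]
Since $\sum_{t\ge2}c_t/\log^2t<\infty$, (A) applies to $V_t/\log^2t$. Together with \eqref{det} this gives, almost surely,
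\begin{equation}\label{cond}
\chi_t=O(\log^2t),\qquad\lambda_{\max}(\Sigma_t)\le\chi_t(\det\Sigma_t)^{1/d}\le t^{-\kappa g/(4d)+o(1)} .
\end{equation}

\paragraph{The mean.}
If $f(m)\ge2R$, Lemma \ref{dil}(i) applies with $\eps=f(m)-R$ and gives $G\ge f(m)/(C'R)$. If $f(m)<2R$, the same bound follows from $G\ge g$. As $f(m)\ge(\lambda_{\min}D)^{1/2}/\Lambda$ and $R^2\le2\omega d\lambda_{\max}$, we get $G\ge(D/\chi)^{1/2}/C'$.

Fix an integer $k\ge2$, on which $C'$ may now depend. We have $D'\le|u+ay|^2/(1-c)$ and
\[
|u+ay|^{2k}\le D^k+2kaD^{k-1}u\cdot y+C'\big(D^{k-1}|y|^2+|y|^{2k}\big).
\]
Since $u\cdot b\le-G+C\sqrt d$, for large $t$
\[
\E[D_{t+1}^k|\F_t]\le D_t^k+C'c_tD_t^k-\frac{D_t^{k-1/2}}{C'\chi_t^{1/2}}+C'(1+D_t)^{k-1}.
\]
By \eqref{apriori} and \eqref{cond}, $c_t(D_t\chi_t)^{1/2}\to0$. So eventually half of the negative term absorbs the second term. The other half absorbs the last term when $D_t/\chi_t$ exceeds a fixed constant. Hence $\E[D_{t+1}^k|\F_t]\le D_t^k+C'\chi_t^{k-1}$ for large $t$. By \eqref{cond} and (A), $D_t^k/t^2$ is bounded. As $k$ was arbitrary, $D_t\le t^{o(1)}$ almost surely. Therefore
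\[
|m_t|^2+\tr\Sigma_t\le\lambda_{\max}(\Sigma_t)(D_t+d)\le t^{-\kappa g/(4d)+o(1)},
\]
which proves the theorem once $K>4C_1/\kappa$.\hfill$\Box$

\subsubsection{Proof of Theorem \ref{thC}}
The function $f$ also belongs to $\Q(\eta+\eps^2\Sigma_0^{-1},\gamma)$. Let $S=\tr(\eta\Sigma_0)$, and apply Proposition \ref{inv} with the invertible matrix $\eta+\eps^2\Sigma_0^{-1}$. We may then assume that $f\in\Q(I,\gamma)$ has centre $0$ and that the eigenvalues of $\Sigma_0$ lie in $[\eps^2,\eps^2+S]$. The first term of $N$ equals $D_0$. We take $\vartheta=0$, $c=\mu^{-3}$ and
\[
g=\frac\gamma{16\sqrt\mu N},\qquad r=\frac{\gamma\eps g}{32C_0d^{5/2}} .
\]
Throughout, $K$ is large. Note that $\mu\ge K^2$ and $d\le N\le\mu^{1/4}$.

\paragraph{The initial value.}
By \eqref{condC},
\[
2\eps^2/r^2=2(512C_0)^2\mu\,d^5N^2\gamma^{-4}\le2(512C_0)^2\mu\,(N^2/\gamma)^4\le\mu^3 .
\]
Also $\tr\Sigma_0^{-1}\le d/\eps^2\le r^{-2}$ and $\rho\le2$. So \eqref{prod} gives
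\[
V_0\le e^{D_0}\big((1+S/\eps^2)\mu^3\big)^d=e^N .
\]

\paragraph{The drift condition.}
Consider a state with $V\le e^{2N}$. By \eqref{prod}, $\rho D\le4N$ and $\lambda_{\max}\le r^2e^{2N}$. Thus $U\le6\sqrt N\mu^{3/2}$, and
\[
\vs\le CN\mu^{-3/2}\log\mu\le v\le\frac{16g}{KN}.
\]
So Proposition \ref{drift} applies, and $\Gamma\ge G/2-g/32$.

Let $A$ be the event that the current sample contains a point with $f\le\eps$. Then $\p(A)\ge F(\eps)$. Moreover
\[
cC_0dF(\eps)^{1/2}\le\frac{cg}{32}+\frac{8cC_0^2d^2}{g}F(\eps)\le\frac{cg}{32}+\frac{F(\eps)}4 ,
\]
and the last term in the bracket of \eqref{d2} is at most $cg/32$ by the choice of $r$. Hence
\[
\E[V_+\1_{A^c}]\le\Big(1-\frac{F(\eps)}4-\frac{cG}2+\frac{3cg}{32}\Big)V .
\]
Suppose that $F(\eps)\le\frac1{2\omega}$. Since $2R\le2\sqrt{2\omega d}\,re^N\le\eps e^N$, Lemma \ref{dil}(i) gives $G\ge g$. If instead $F(\eps)>\frac1{2\omega}$, then $F(\eps)/4\ge cg/2$, and still $G\ge0$. In both cases
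\begin{equation}\label{kill}
\E[V_+\1_{A^c}]\le e^{-cg/4}V .
\end{equation}

\paragraph{The hitting time.}
Let $\tau$ be the first time with $V_t>e^{2N}$. Let $E_t$ be the event that no point with $f\le\eps$ is sampled in iterations $0,\dots,t-1$. By \eqref{kill},
\[
V_{t\wedge\tau}\,e^{cg(t\wedge\tau)/4}\,\1_{E_{t\wedge\tau}}
\]
is a non-negative supermartingale with initial value at most $e^N$. For $T=\mu^4$ we have $cgT/4=\gamma\sqrt\mu/(64N)\ge2N$. Since $V\ge1$, on $E_T$ the supermartingale is at least $e^{2N}$ at time $T$, whether or not $\tau\le T$. Hence $\p(E_T)\le e^{-N}$.\hfill$\Box$

\subsection{Proofs of Section \ref{sec:prem}}
\subsubsection{Proof of Theorem \ref{thB}}
By Proposition \ref{inv} we may take $d=1$ and $f(x)=|x|$. By symmetry we may assume $m_0\ge0$. Write $\Sigma_t=\sigma_t^2$, and let $z_{t,i}$ be the normalized sample of iteration $t$.

Consider an auxiliary process $(\tilde m_t,\tilde\sigma_t)_{t\ge1}$ which starts from $(m_1,\sigma_1)$, uses the same $z_{t,i}$, and always selects the $\mu$ smallest of them. It agrees with the original process as long as all its sampled points are positive. Let $v_\mu$ be the mean of $Z$ under this selection. Given the $(\mu+1)$-st order statistic $Q$, the elite is an independent sample from the normal law conditioned on $(-\infty,Q]$. The variance of this law is a bounded continuous function of $Q$, and $Q\to q$ in probability as $\mu\to\infty$. Hence $v_\mu\to v_*$, and $\liminf_t tc_t(1-v_\mu)>2$ for large $\mu$. For some $\delta>0$ we then have
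\[
\E(\tilde\sigma_t/\sigma_1)^2=\prod_{j=1}^{t-1}\big(1-c_j(1-v_\mu)\big)=O(t^{-2-\delta}).
\]
It follows that
\[
\Xi=\sum_{t\ge1}\frac{\tilde\sigma_t}{\sigma_1}\max_i|z_{t,i}|
\]
has finite mean. It is independent of $\F_1$. The sequence $\tilde m_t$ converges, and all means and sampled points of the auxiliary process lie within $\sigma_1\Xi$ of $m_1$.

Let $\ell=4\E\Xi/a$. With a probability $p_0>0$ that does not depend on the initial value, all $z_{0,i}$ lie in $[\ell,\ell+1]$. In that case $\sigma_1\le\sigma_0$ and $m_1\ge4\sigma_1\E\Xi$. Independently, $\Xi\le2\E\Xi$ with probability at least $\frac12$. On both events all later points are at least $m_1/2$, so the two processes agree for ever. The event of the theorem therefore has probability at least $p_0/2$.

Now let $c_t$ be constant, so that the chain is time-homogeneous. Almost surely no sampled point equals $0$. So, given any $\F_t$, the conditional probability of the event is at least $p_0/2$. By L\'evy's zero-one law the event has probability one.\hfill$\Box$

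\end{document}
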